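\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Ha}{\mathcal H^\alpha}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Second order ergodic theorem by second moments]
{A Second Moment Proof of the Second Order Ergodic Theorem for Self-Similar Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the second order ergodic theorem of Medynets and
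Solomyak for non-primitive self-similar tiling systems, including the formula
for its constant and its symbolic version. The proof rests on a variance
estimate inside a single tile and invokes no ergodic theorem. Two of the
original hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

When a conservative ergodic transformation preserves an infinite measure, no
normalizing constants make the ergodic sums of a positive integrable function
converge almost everywhere to a finite positive limit \cite[Theorem 2.4.2]{A}.
For some systems the oscillation disappears after a second averaging, on a
logarithmic scale. Medynets and Solomyak \cite{MS} showed that non-primitive
self-similar tiling systems are of this kind. Our purpose is to give a simpler
proof of their theorem, which reads as follows. Theorems \ref{ThMain} and
\ref{ThSymb} are the detailed versions.

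\begin{theorem}\label{ThIntro}
Let $(\Omega,\mu,\R^d)$ be a self-similar tiling system satisfying the
assumptions of Section \ref{SecAssume}.

(i) There are $\alpha,c>0$ such that, for each $f\in L^1(\mu)$,
\begin{equation}\label{EqIntro}
\lim_{t\to\infty}\frac1{\log t}\int_1^t
\frac{\int_{B_R}f(\T-u)\,du}{c(2R)^\alpha}\,\frac{dR}R=\int_\Omega f\,d\mu
\quad\text{for $\mu$-a.e. }\T .
\end{equation}
The exponent $\alpha$ is the dimension of the graph-directed sets of the
substitution, and $c$ is their average density times an explicit normalizing
factor.

(ii) Measure-theoretically isomorphic systems have the same $\alpha$ and $c$.

(iii) The analogous statements hold for one-sided ergodic sums of the symbolic
substitutions described in Section \ref{SecSymb}.
\end{theorem}

The first case of this theorem, the substitution $0\mapsto000$, $1\mapsto101$,
is due to Fisher \cite{F}, who built on the theory of average densities of
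Bedford and Fisher \cite{BF}. Second order theorems are also known for certain
pointwise dual ergodic maps \cite{ADF}, horocycle flows \cite{LS} and renewal
flows \cite{FT}.

The proof in \cite{MS}, the only one we know for tilings, proceeds by
renormalization. The substitution is inverted by means of a recognizability
theorem from \cite{CS} and restricted to a fractal subset of $\Omega$. This
system is shown to be isomorphic to a two-sided Markov chain, and Birkhoff's
theorem is applied in both time directions. A product formula involving
transverse measures carries the conclusion over to $\mu$. Finally, Hochman's
ratio ergodic theorem \cite{H} extends it from one function to all of $L^1$.

We need none of these steps. The idea is that the densities of the fractal
measure in one tile, observed at different scales, have exponentially decaying
correlations. Their sum over $n$ scales therefore has variance $O(n)$. This
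statement involves finitely many scales and has no preferred direction. Applied
to a prototile, it shows that the average density exists. Applied to a
supertile of order $n$, it gives \eqref{EqIntro} for one function, with the
same constant. A covering argument then handles the other functions. Beyond
textbook analysis and the Perron--Frobenius theorem, we quote only two
background facts, both also used in \cite{MS}: the substitution is onto, and
graph-directed sets have positive finite Hausdorff measure. The hypothesis
$\alpha>d-1$ and the non-periodic border condition of \cite{MS} are not used.

From \cite{MS} we keep the fractal measure attached to a tiling, the test
function $g$, and the treatment of symbolic systems by suspension. Second
moment arguments for logarithmic averages are classical in probability; see
\cite{CE}, and also \cite{ADF,FT}. The transference and covering arguments of
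Section \ref{SecMain} are those of Wiener \cite{W} and Calder\'on \cite{C}.
Becker \cite{Be} used such arguments for ratio averages, and it is remarked in
\cite{MS} that Becker's theorem, with some extra work, could replace Hochman's.

Section \ref{SecTil} fixes the setting and Section \ref{SecVar} proves the
variance estimate. Theorem \ref{ThIntro} is deduced in Sections \ref{SecMain}
and \ref{SecSymb}. Section \ref{SecEx} gives an example outside the scope of
\cite{MS} and two questions.

\section{Tiling Dynamical Systems}\label{SecTil}

We write $B_r(x)$ for the closed Euclidean ball, $B_r=B_r(0)$, and $|E|$ for
the Lebesgue measure of $E$. Unless stated otherwise, the constants in
$O(\cdot)$ and $\lesssim$ depend only on the substitution.

\subsection{Tiling Space}
A \emph{tile} is a labelled compact subset of $\R^d$ equal to the closure of
its interior; one letter denotes both the tile and the set. Fix a finite set
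$\A$ of \emph{prototiles} and a linear similarity $\varphi$ of ratio
$\lambda>1$. A \emph{tile substitution} $\G$ dissects each $\varphi(Q)$,
$Q\in\A$, into translates of prototiles with disjoint interiors. The entry
$M_{Q',Q}$ of its matrix counts the translates of $Q'$ in $\G(Q)$. The space
$\Omega$ consists of the tilings of $\R^d$ each of whose finite patches occurs,
up to translation, in some $\G^n(Q)$. It carries the usual tiling topology and
the action $\T\mapsto\T-u$ of $\R^d$.

\subsection{Technical Assumptions}\label{SecAssume}
We assume the following.
\begin{itemize}
\item[(A1)] Up to translation, the tilings in $\Omega$ have finitely many
patches of any bounded diameter.
\item[(A2)] Every prototile occurs in a tiling from $\Omega$.
\item[(A3)] $M=\begin{pmatrix}A&C\\0&B\end{pmatrix}$, where $C\ne0$ and $B$ is
primitive with spectral radius $\rho>1$.
\end{itemize}
Let $\B\subset\A$ index the block $B$, and let $\Omega_\B$ be the set of
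tilings in which a tile of type $\B$ covers the origin.
\begin{itemize}
\item[(A4)] $\mu$ is an ergodic invariant Borel measure with
$0<\mu(\Omega_\B)<\infty$.
\end{itemize}
Under the assumptions of \cite[Section 2.3]{MS}, which include (A1)--(A3),
such a measure exists, is infinite, and is unique up to scaling \cite{CS}. It
is the measure considered in \cite{MS}. We use nothing about it except (A4).
By ergodicity almost every tiling contains a tile of type $\B$, so $\mu$ is
$\sigma$-finite. Put
\[
\alpha=\log\rho/\log\lambda .
\]
Comparing volumes in (A3) gives $\rho<\lambda^d$, so $0<\alpha<d$.

\subsection{Hierarchical Structure}
A tile of \emph{order} $k\in\Z$ and type $Q$ is a translate of $\varphi^k(Q)$.
It is a \emph{$\B$-tile} if $Q\in\B$. The substitution dissects it into
\emph{children} of order $k-1$, and so into \emph{descendants of generation $n$},
of order $k-n$. Only $\B$-tiles have $\B$-children.

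By (A1), (A2) and compactness, $\G:\Omega\to\Omega$ is onto
\cite[Lemma 2.8]{CS}. Hence, for $\T\in\Omega$ and $n\ge0$, there is a tiling by
tiles of order $n$ whose descendants of generation $n$ are the tiles of $\T$.
We choose one and call its tiles the \emph{$n$-supertiles} of $\T$. The choice
need not be unique or measurable.

The next two facts are known; see \cite{P} and \cite[Section 2.3]{MS}.

\begin{lemma}\label{LemTiles}
(i) Every tile $T$ has $|\partial T|=0$.

(ii) There is $p$ such that the interior of every $\B$-tile contains a
$\B$-descendant of generation $p$.
\end{lemma}

\begin{proof}
(i) For $x\in\partial T$ and small $r$, the ball $B_r(x)$ contains a descendant
of $T$ of size comparable to $r$, whose interior misses $\partial T$. So
$\partial T$ has no Lebesgue density points.

(ii) By (A2), some $\G^n(Q)$ contains a $\B$-tile together with all its
neighbors in a tiling. Then $Q\in\B$, and $Q$ has an interior $\B$-descendant
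of generation $n$. Take $p=m+n$, where $B^m>0$.
\end{proof}

\section{Densities at Different Scales}\label{SecVar}

\subsection{Graph-Directed Sets}
For a tile $T$ of any order, let $K_T$ be the set of points that lie in a
$\B$-descendant of $T$ of every generation. Let $\eta_T$ be the restriction of
the Hausdorff measure $\Ha$ to $K_T$; it is zero unless $T$ is a $\B$-tile.

The sets $K_Q$, $Q\in\B$, are the attractors of a strongly connected
graph-directed system of similarities of ratio $1/\lambda$, with adjacency
matrix $B^t$. The interiors of the prototiles give the open set condition. By
the theorem of Mauldin and Williams \cite{MW}, the attractors of such a system
have positive finite Hausdorff measure in dimension $\log\rho/\log\lambda$. Thus
\[
0<h_Q:=\Ha(K_Q)<\infty\qquad(Q\in\B).
\]
Clearly $\eta_Q\le\sum\eta_{T'}$, summed over the children $T'$ of $Q$, so the
row vector $h$ satisfies $h\le hB/\rho$. Multiplying by a positive right
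eigenvector of $B$ shows that $h=hB/\rho$. The two measures thus have the same
mass, and hence for every tile $T$
\begin{equation}\label{EqAdd}
\eta_T=\sum_{T'\text{ child of }T}\eta_{T'} .
\end{equation}
For $\T\in\Omega$ put $\eta_\T=\sum_{T\in\T}\eta_T$. For a tile $T$ put
$\partial_rT=\{x\in T:B_r(x)\not\subset\Int T\}$.

\begin{lemma}\label{LemGeom}
There are $C_0,\kappa>0$ such that for all $r>0$:

(i) $\eta_\T(B_r(x))\le C_0r^\alpha$ for $\T\in\Omega$ and $x\in\R^d$;

(ii) $\eta_Q(\partial_rQ)\lesssim r^\kappa$ for $Q\in\B$.
\end{lemma}

\begin{proof}
(i) Let $\lambda^{k-1}<r\le\lambda^k$. By \eqref{EqAdd}, $\eta_\T$ is the sum of
the $\eta_T$ over a tiling by tiles of order $k$. Each term has mass
$O(\lambda^{k\alpha})$, and by volume only $O(1)$ of these tiles meet $B_r(x)$.

(ii) Let $b(r)=\max_{Q\in\B}\eta_Q(\partial_rQ)/h_Q\le1$, and split $Q$ into its
descendants $T$ of generation $p$. For small $r$, the set $\partial_rQ$ misses
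the one given by Lemma \ref{LemTiles}(ii), which carries at least a fixed
fraction $q>0$ of the mass. For the others,
$T\cap\partial_rQ\subset\partial_rT$. Hence $b(r)\le(1-q)\,b(\lambda^pr)$ for
small $r$. Now iterate.
\end{proof}

Call a measure $\omega$ on $\R^d$ \emph{regular} if
$\sup_{x,r}\omega(B_r(x))/r^\alpha<\infty$. Say that $\omega$ \emph{extends}
$\eta_T$ if this supremum is at most $C_0$ and $\omega=\eta_T$ on $\Int T$. By
\eqref{EqAdd}, $\omega$ then extends $\eta_{T'}$ for each descendant $T'$ of
$T$. The measure $\eta_\T$ extends $\eta_T$ for each supertile $T$ of $\T$,
and, by (A2), $\eta_Q$ extends itself.

\subsection{The Variance Estimate}
Let $W=B_1$. When $d=1$ and $\varphi(x)=\lambda x$, we also allow $W=[0,1]$,
which will give the one-sided theorem. In both cases $\varphi(W)=\lambda W$.
For $0<a\le b$ define
\[
I_a^b(\omega,x)=\int_a^b\frac{\omega(x+rW)}{r^\alpha}\,\frac{dr}r .
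\]
Moving mass a short distance hardly changes this integral. Put
$\beta=\min(1,\alpha)$.

\begin{lemma}\label{LemStab}
Let $\omega,\omega'$ be regular, with $\omega'(E)\le\omega(E+B_\delta)$ for all
compact $E$. Then $I_a^b(\omega',x)\le I_a^b(\omega,x)+O((\delta/a)^\beta)$. In
particular,
\begin{equation}\label{EqHolder}
|I_a^b(\omega,x)-I_a^b(\omega,y)|\lesssim(\|x-y\|/a)^\beta .
\end{equation}
The implied constants depend only on $\alpha$ and the regularity bounds.
\end{lemma}

\begin{proof}
If $\delta>a$, the radii in $[a,\delta]$ contribute $O(\log(\delta/a))$, so we
may assume $\delta\le a$. Since $rW+B_\delta\subset(r+\delta)W\cup B_\delta$,
regularity gives, for $r\ge\delta$,
\[
\frac{\omega'(x+rW)}{r^{\alpha+1}}\le
\frac{\omega(x+(r+\delta)W)}{(r+\delta)^{\alpha+1}}
+O\Big(\frac\delta{r^2}+\frac{\delta^\alpha}{r^{\alpha+1}}\Big).
\]
Integrate over $[a,b]$ and note that $I_b^{b+\delta}(\omega,x)=O(\delta/a)$.
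For \eqref{EqHolder}, let $\omega'$ be a translate of $\omega$.
\end{proof}

\begin{proposition}\label{PropVar}
There is $D=D_W>0$ with the following property. If $T$ is a $\B$-tile of order
$k$, $\omega$ extends $\eta_T$, and $n\ge1$, then
\[
\int\Big(I_{\lambda^{k-n}}^{\lambda^k}(\omega,x)-D\log\lambda^n\Big)^2
\,d\eta_T(x)\lesssim n\,\eta_T(T).
\]
\end{proposition}

\begin{proof}
Let $X_j(\omega,x)=I_{\lambda^{-j-1}}^{\lambda^{-j}}(\omega,x)/\log\lambda$, so
that $0\le X_j\le C_0$. Applying $\varphi$ to tiles and points, and replacing
$\omega$ by $\rho\,\varphi_*\omega$, preserves the relation ``extends'' and
turns $X_j$ into $X_{j-1}$. It therefore suffices to show that
\begin{equation}\label{EqVar}
\int\Big(\sum_{j=0}^{n-1}(X_j(\omega,x)-D)\Big)^2d\eta_Q(x)\lesssim n
\end{equation}
when $Q\in\B$ and $\omega$ extends $\eta_Q$. Below, $\theta<1$ is a constant
that may increase from line to line.

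(1) \emph{Means.} For $j\ge0$ define a row vector $m_j$ by
$m_j(Q)=\int X_j(\eta_Q,x)\,d\eta_Q(x)$. If $\omega$ extends $\eta_Q$, then
$X_j(\omega,\cdot)=X_j(\eta_Q,\cdot)$ on $Q\setminus\partial_{\lambda^{-j}}Q$.
By Lemma \ref{LemGeom}(ii) and scaling, it follows that
\begin{equation}\label{EqMean}
\int X_j(\omega,x)\,d\eta_T(x)=\rho^{-l}\big(m_{j-l}(Q)+O(\theta^{j-l})\big),
\qquad j\ge l,
\end{equation}
whenever $T$ has order $-l$ and type $Q$, and $\omega$ extends $\eta_T$.
Summing this over the children of a prototile gives
\[
m_{j+1}=m_jP+\varepsilon_j,\qquad P=B/\rho,\quad\varepsilon_j=O(\theta^j).
\]
By the Perron--Frobenius theorem $P^j=\Pi+O(\theta^j)$, where $\Pi$ projects row
vectors onto the multiples of $h$. Hence
\[
m_j=m_0P^j+\sum_{i<j}\varepsilon_iP^{j-1-i}=Dh+O(\theta^j),
\]
where $D$ is defined by $Dh=(m_0+\sum_{i\ge0}\varepsilon_i)\Pi$. Now
\eqref{EqMean} becomes
\begin{equation}\label{EqMean2}
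\Big|\int(X_j(\omega,x)-D)\,d\eta_T(x)\Big|\lesssim\theta^{j-l}\,\eta_T(T).
\end{equation}

(2) \emph{Correlations.} Let $\omega$ extend $\eta_Q$, let $0\le i\le j$, and put
$l=\lfloor(i+j)/2\rfloor$. On each $\B$-descendant $T$ of $Q$ of generation $l$,
the function $X_i=X_i(\omega,\cdot)$ is constant up to
$O(\lambda^{-\beta(l-i)})$, by \eqref{EqHolder}. Using \eqref{EqMean2} and
summing over $T$, we get
\[
\Big|\int(X_i-D)(X_j-D)\,d\eta_Q\Big|\lesssim\lambda^{-\beta(l-i)}+\theta^{j-l}.
\]
The right side decays exponentially in $j-i$, and \eqref{EqVar} follows.

(3) \emph{Positivity.} For $x\in K_Q$ and $r\le1$, the ball $B_r(x)$ contains a
$\B$-descendant of $Q$ of size comparable to $r$. So
$\eta_Q(B_r(x))\gtrsim r^\alpha$, and $D_{B_1}=\lim m_j(Q)/h_Q>0$. On the line,
$\eta_Q\times\eta_Q$ is symmetric and gives the diagonal no mass. Thus $m_j$ is
halved when $[-1,1]$ is replaced by $[0,1]$, and $D_{[0,1]}=D_{B_1}/2$.
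\end{proof}

\subsection{Average Density}
The following standard argument will be used twice.

\begin{lemma}\label{LemLLN}
Let $Z_t$, $t\ge1$, be measurable functions on a measure space, non-decreasing
in $t$, with $\int(Z_{\lambda^n}-D\log\lambda^n)^2=O(n)$. Then $Z_t/\log t\to D$
almost everywhere.
\end{lemma}

\begin{proof}
For $t_k=\lambda^{k^2}$, the series $\sum_{k\ge1}(Z_{t_k}/\log t_k-D)^2$ has
finite integral, so its terms tend to zero a.e. Monotonicity and
$\log t_{k+1}/\log t_k\to1$ take care of the other $t$.
\end{proof}

Proposition \ref{PropVar} with $T=Q$ and $\omega=\eta_Q$ now gives the
graph-directed form of a theorem of Bedford and Fisher \cite{BF}.

\begin{corollary}\label{CorDens}
For every $Q\in\B$ and $\Ha$-a.e.\ $x\in K_Q$,
\[
\lim_{k\to\infty}\frac1k\int_0^k
\frac{\Ha(K_Q\cap(x+\lambda^{-s}W))}{\lambda^{-s\alpha}}\,ds
=\lim_{t\to\infty}\frac{I_{1/t}^1(\eta_Q,x)}{\log t}=D_W .
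\]
\end{corollary}

In the terminology of \cite{MS}, $2^{-\alpha}D_{B_1}$ is thus the \emph{average
density} of $\Ha|_{K_Q}$, and $D_{[0,1]}$ is its \emph{right average density}.
The relation $D_{[0,1]}=D_{B_1}/2$ is an instance of a theorem of M\"orters
\cite{Mo}.

\section{Second Order Ergodic Theorem}\label{SecMain}

For a Borel function $f\ge0$ on $\Omega$, let $\omega_\T^f$ be the measure
$f(\T-u)\,du$ on $\R^d$, and put
\[
L_tf(\T)=I_1^t(\omega^f_\T,0)
=\int_1^t\frac{\int_{RW}f(\T-u)\,du}{R^\alpha}\,\frac{dR}R .
\]
Then $L_tf(\T-y)=I_1^t(\omega_\T^f,y)$. By Fubini's theorem, the displayed
formula also defines $L_tf$ almost everywhere for $f\in L^1(\mu)$. The next
lemma turns estimates in $\R^d$ into estimates for $\mu$.

\begin{lemma}\label{LemTransfer}
Let $F,H\ge0$ be Borel functions on $\Omega$. Each of the following conditions
implies $\int F\,d\mu\le\int H\,d\mu$.

(i) For some $N$, we have $\omega_\T^F(B_R)\le\omega_\T^H(B_{R+N})$ for all $\T$
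and $R$.

(ii) For some $n$, we have $\omega_\T^F(T)\le\omega_\T^H(T)$ for all $\T$ and all
$n$-supertiles $T$ of $\T$.
\end{lemma}

\begin{proof}
Integrating (i) over $\T$ gives $|B_R|\int F\,d\mu\le|B_{R+N}|\int H\,d\mu$; let
$R\to\infty$. Summing (ii) over the supertiles that meet $B_R$ gives (i), since
their boundaries are null.
\end{proof}

As in \cite{MS}, let $g(\T)=h_Q/|Q|$ if the origin is interior to a tile of $\T$
of type $Q\in\B$, and $g(\T)=0$ otherwise. Then $0<\int g\,d\mu<\infty$, and
\begin{equation}\label{EqMass}
\omega_\T^g(T)=\eta_T(T)\quad\text{for every tile or supertile $T$ of }\T .
\end{equation}
If $\Delta$ is the largest diameter of a prototile, it follows that for compact
$E$
\begin{equation}\label{EqClose}
\omega_\T^g(E)\le\eta_\T(E+B_\Delta),\qquad
\eta_\T(E)\le\omega_\T^g(E+B_\Delta).
\end{equation}
The measures $\omega_\T^g$ are regular, uniformly in $\T$. For $r\ge1$ this
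follows from \eqref{EqClose} and Lemma \ref{LemGeom}(i), and for $r<1$ it holds
because $g$ is bounded and $\alpha<d$.

We first show that it is enough to treat $g$.

\begin{lemma}\label{LemOne}
Suppose that, for some constant $b$, we have $L_tg/\log t\to b\int g\,d\mu$ on a
set of positive measure. Then $L_tf/\log t\to b\int f\,d\mu$ a.e., for every
$f\in L^1(\mu)$.
\end{lemma}

\begin{proof}
Let $V$ be the subspace of $L^1(\mu)$ on which the conclusion holds. Put
$\tilde g=\sum_{i\ge0}2^{-i}g(\cdot-v_i)$, where $(v_i)$ is dense in $\R^d$ and
$v_0=0$. This function is integrable and positive a.e., and the measures
$\omega_\T^{\tilde g}$ are uniformly regular.

(1) \emph{$V$ is dense.} If $0\le f\le\tilde g$ and $v\in\R^d$, then
$L_tf(\T)-L_tf(\T-v)$ is bounded in $t$, by \eqref{EqHolder}. So
$f-f(\cdot-v)\in V$. The case $f=g$ also shows that the set of convergence for
$g$ is invariant, whence $g\in V$ by ergodicity. Let $\psi\in L^\infty(\mu)$
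annihilate $V$. Then $\int f\,(\psi-\psi(\cdot+v))\,d\mu=0$ for all such $f$ and
$v$, so $\psi=\psi(\cdot+v)$ a.e.\ for each $v$. By ergodicity $\psi$ is
constant, and $\int\psi g\,d\mu=0$ forces $\psi=0$. Density follows from the
Hahn--Banach theorem.

(2) \emph{$V$ is closed.} For $f\in L^1(\mu)$ put
\[
f_N^*(\T)=\max_{r=1,\dots,N}r^{-\alpha}\omega_\T^{|f|}(B_r),\qquad
f^*=\sup_Nf_N^* .
\]
Let $s>0$ and $E=\{f_N^*>s\}$, and fix $\T$ and $R$. Each $u\in B_R$ with
$\T-u\in E$ is the center of a ball of integer radius $r\le N$ and
$\omega_\T^{|f|}$-measure greater than $sr^\alpha$. Choosing greedily, largest
first, we find disjoint balls $B_{r_i}(u_i)$ among these whose doubles cover all
such $u$. By regularity,
\[
\omega_\T^{\tilde g1_E}(B_R)\lesssim\sum_ir_i^\alpha
\le s^{-1}\omega_\T^{|f|}(B_{R+N}).
\]
Applying Lemma \ref{LemTransfer}(i) and letting $N\to\infty$, we obtain
\begin{equation}\label{EqMax}
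\int_{\{f^*>s\}}\tilde g\,d\mu\lesssim\|f\|_1/s .
\end{equation}
Now let $f_k\in V$ tend to $f$ in $L^1(\mu)$. Almost everywhere,
\[
\limsup_{t\to\infty}\Big|\frac{L_tf}{\log t}-b\int f\,d\mu\Big|
\le2^\alpha(f-f_k)^*+|b|\,\|f-f_k\|_1 .
\]
By \eqref{EqMax}, the right side tends to zero in measure with respect to
$\tilde g\,d\mu$. Hence $f\in V$.
\end{proof}

\begin{theorem}\label{ThMain}
Assume (A1)--(A4). Let $\xi$ be the positive right eigenvector of $B$ with
$\sum_{Q\in\B}\xi_Q|Q|=\mu(\Omega_\B)$, and let
$\gamma^{-1}=\sum_{Q\in\B}\xi_Q\Ha(K_Q)$. Then, for every $f\in L^1(\mu)$,
\[
\lim_{t\to\infty}\frac{L_tf(\T)}{\log t}=\gamma D_W\int f\,d\mu
\quad\text{for $\mu$-a.e. }\T .
\]
In particular, \eqref{EqIntro} holds with
$\alpha=\log\rho/\log\lambda=\dim_HK_Q$ and
\[
c=\gamma\lim_{k\to\infty}\frac1k\int_0^k
\frac{\Ha(K_Q\cap B_{\lambda^{-s}}(x))}{(2\lambda^{-s})^\alpha}\,ds>0,
\]
where the limit exists and has the same value for all $Q\in\B$ and $\Ha$-a.e.\
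$x\in K_Q$.
\end{theorem}

\begin{proof}
(1) If $x$ and $y$ lie in the same tile of $\T$, then \eqref{EqClose} and
Lemma \ref{LemStab} give, uniformly in $t$,
\[
L_tg(\T-y)=I_1^t(\omega_\T^g,y)=I_1^t(\eta_\T,x)+O(1).
\]
Put $F_n=(L_{\lambda^n}g-D\log\lambda^n)^2$, and let $T$ be an $n$-supertile of
$\T$. Integrating tile by tile with the help of \eqref{EqMass}, and then applying
Proposition \ref{PropVar} with $k=n$, we get
\[
\omega_\T^{gF_n}(T)\lesssim
\int\Big[\big(I_1^{\lambda^n}(\eta_\T,x)-D\log\lambda^n\big)^2+1\Big]d\eta_T(x)
\lesssim n\,\omega_\T^g(T).
\]
(All three terms vanish unless $T$ is a $\B$-tile.) By
Lemma \ref{LemTransfer}(ii),
\begin{equation}\label{EqVarMu}
\int(L_{\lambda^n}g-D\log\lambda^n)^2\,g\,d\mu\lesssim n\int g\,d\mu .
\end{equation}
Lemma \ref{LemLLN} shows that $L_tg/\log t\to D$ a.e.\ on $\{g>0\}$.

(2) We claim that $\int g\,d\mu=\gamma^{-1}$. Let $\chi$ be the indicator of
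$\Omega_\B$. For an $n$-supertile $T$ of type $Q'\in\B$, the Perron--Frobenius
theorem gives, as $n\to\infty$,
\[
\frac{\omega_\T^g(T)}{\omega_\T^\chi(T)}
=\frac{\sum_Qh_Q(B^n)_{Q,Q'}}{\sum_Q|Q|(B^n)_{Q,Q'}}
\longrightarrow\frac{\sum_Qh_Q\xi_Q}{\sum_Q|Q|\xi_Q}
=\frac1{\gamma\,\mu(\Omega_\B)} .
\]
Both measures vanish on the other supertiles. Lemma \ref{LemTransfer}(ii),
used in both directions, proves the claim.

Lemma \ref{LemOne} with $b=\gamma D$ now gives the first assertion. The second
is the case $W=B_1$, combined with Corollary \ref{CorDens}.
\end{proof}

\begin{remark}\label{RemInv}
(1) Take $W=B_1$ and $f\ge0$ with $\int f\,d\mu=1$. Then
$L_tf/\log t\to2^\alpha c$ a.e., and the limit becomes zero if the exponent in
the definition of $L_t$ is increased. Thus $\alpha$ and $c$ are determined by the
measure-preserving action, which proves Theorem \ref{ThIntro}(ii).

(2) In \cite[Theorem 5.5]{MS} the integral in $R$ starts at $0$. This makes no
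difference: the extra term is a.e.\ finite, since
$\|f\|_1\int_0^1|B_R|R^{-\alpha-1}dR<\infty$.
\end{remark}

\section{Substitution Dynamical Systems}\label{SecSymb}

Let $\sigma$ be a substitution on a finite alphabet $\A$. Let $X_\sigma$ be the
set of two-sided sequences each of whose finite subwords occurs in some
$\sigma^n(a)$, and let $S$ be the left shift. Assume that the matrix $M$ of
$\sigma$ satisfies (A3), and that $A$ is primitive with spectral radius
$\lambda>\rho$. These are the hypotheses of \cite[Theorem 6.11]{MS}, without the
conditions imposed there on the positions of the letters from $\B$.

The eigenvalue $\lambda$ of $M$ is simple and strictly dominant. Hence the limits
$\ell_a=\lim\lambda^{-n}|\sigma^n(a)|$ exist, where $|\cdot|$ now denotes the
length of a word, and $\ell M=\lambda\ell$. They are positive, because $A$ is
primitive and every letter eventually produces a letter of the block $A$.
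Intervals of lengths $\ell_a$, dissected according to $\sigma$, define a tile
substitution with $\varphi(x)=\lambda x$, which clearly satisfies (A1) and (A3).

It also satisfies (A2). Since $\rho>1$, some $\sigma^k(b)$ contains three
occurrences of letters from $\B$. For large $m$, the image of the middle one
under $\sigma^m$ contains every letter and is flanked by long words. By
compactness, every letter occurs in $X_\sigma$.

For $x\in X_\sigma$ let $\T_x$ be the tiling with tiles $[t_k,t_{k+1}]$ of type
$x_k$, where $t_0=0$ and $t_{k+1}-t_k=\ell_{x_k}$. Each element of $\Omega$ is
uniquely of the form $\T_x-s$ with $0\le s<\ell_{x_0}$, so the tiling system is
a suspension of $(X_\sigma,S)$. The next lemma also appears in \cite{MS}.

\begin{lemma}\label{LemLength}
For every $x\in X_\sigma$ we have $t_k/k\to1$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $n$ so that $\lambda^n\ell_a/|\sigma^n(a)|$ is
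within $\varepsilon$ of $1$ for all $a$. Apart from a prefix and a suffix of
length bounded in terms of $n$, the word $x_0\dots x_{k-1}$ is a concatenation
of words $\sigma^n(a)$. The tiles of such a word have total length
$\lambda^n\ell_a$. Thus $\limsup|t_k/k-1|\le\varepsilon$.
\end{proof}

\begin{theorem}\label{ThSymb}
Let $\nu$ be an ergodic invariant measure on $X_\sigma$ with
$0<\sum_{b\in\B}\nu([b])<\infty$, where $[b]=\{x:x_0=b\}$. Put
$\gamma^{-1}=\sum_{b\in\B}\nu([b])\Ha(K_b)$, and let $c$ be $\gamma$ times the
right average density $D_{[0,1]}$. Then, for every $f\in L^1(\nu)$,
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n
\frac{\sum_{i=0}^{k-1}f(S^ix)}{c\,k^{\alpha+1}}=\int f\,d\nu
\quad\text{for $\nu$-a.e. }x .
\]
\end{theorem}

\begin{proof}
The suspension measure $d\mu=d\nu(x)\,ds$ satisfies (A4), and
$\int g\,d\mu=\sum_b\nu([b])h_b$. So $\gamma$ agrees with the constant of
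Theorem \ref{ThMain}, by step (2) of its proof.

We may assume $f\ge0$. Put $F(\T_x-s)=f(x)/\ell_{x_0}$ for $0\le s<\ell_{x_0}$,
so that $\int F\,d\mu=\int f\,d\nu$, and apply Theorem \ref{ThMain} with
$W=[0,1]$. For $\nu$-a.e.\ $x$ there is $s\in[0,\ell_{x_0})$ such that the
non-decreasing function $\Phi(R)=\int_0^RF(\T_x-s-u)\,du$ satisfies
\[
\frac1{\log t}\int_1^t\frac{\Phi(R)}{R^{\alpha+1}}\,dR\longrightarrow
c\int f\,d\nu .
\]
Replacing $\Phi(R)$ by $\Phi(qR)$ multiplies this limit by $q^\alpha$. The sum
$\sum_{i=0}^{k-1}f(S^ix)$ differs from $\Phi(t_k-s)$ by a number independent of
$k$. Given $\varepsilon\in(0,1)$, Lemma \ref{LemLength} shows that
\[
\Phi((1-\varepsilon)R)\le\Phi(t_k-s)\le\Phi((1+\varepsilon)R)
\]
for large $k$ and all $R\in[k,k+1]$. Hence all limit points of the averages in
the theorem lie between $(1-\varepsilon)^\alpha\int f\,d\nu$ and
$(1+\varepsilon)^\alpha\int f\,d\nu$. Let $\varepsilon\to0$.
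\end{proof}

\begin{remark}
As in Remark \ref{RemInv}, $\alpha$ and $c$ are isomorphism invariants. This
completes the proof of Theorem \ref{ThIntro}. The factor $\gamma$ is not
displayed in \cite[Theorem 6.11]{MS}. It equals $1$ when $\nu$ is scaled so that
$\sum_b\nu([b])\Ha(K_b)=1$, and otherwise it is needed, just as for tilings.
\end{remark}

\section{An Example and Open Questions}\label{SecEx}

\begin{example}[Cantor dust]
Take unit squares labelled $0$ and $1$. Replace $0$ by a $5\times5$ block of
zeros, and $1$ by a $5\times5$ block with ones in the four corners and zeros
elsewhere. Then $\alpha=\log4/\log5<d-1$, and the non-periodic border condition
fails too, so the theorem of \cite{MS} does not apply.

By \cite{CS}, the system of $\sigma:0\mapsto00000$, $1\mapsto10001$ has an
ergodic invariant measure $\nu$ with $\nu([1])=1$. For $x,y\in X_\sigma$, the
array $(x_iy_j)_{i,j\in\Z}$ is a tiling in $\Omega$. The image of $\nu\times\nu$,
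translated by a uniformly distributed vector from the unit square, is an ergodic
invariant measure with $\mu(\Omega_\B)=1$. Thus (A1)--(A4) hold and
Theorem \ref{ThMain} applies.
\end{example}

\subsection{Open Questions}
1. By \eqref{EqVarMu}, the functions
$(L_{\lambda^n}g-D\log\lambda^n)/\sqrt n$ are bounded in $L^2(g\,d\mu)$. For
which substitutions do they have a non-degenerate normal limit law?

2. Our proof needs $\varphi$ to be a similarity. What takes the place of
\eqref{EqIntro} for self-affine substitutions?

\end{document}
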